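\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\arb}{\operatorname{a}}
\newcommand{\iarb}{\operatorname{ia}}
\newcommand{\wiarb}{\operatorname{wia}}
\newcommand{\isarb}{\operatorname{isa}}
\newcommand{\late}{\operatorname{late}}
\newcommand{\chiacyc}{\chi_{\rm acyc}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Induced Arboricity and Maximum Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The induced arboricity $\iarb(G)$ is the least number of induced forests that cover the edges of a graph $G$. It lies between the arboricity and the strong chromatic index.

We determine its largest value among graphs of maximum degree $\Delta$ for all sufficiently large $\Delta$, which solves the Erd\H{o}s--Ne\v{s}et\v{r}il problem for induced forests in place of induced matchings. The value is $\binom{\Delta+1}{2}$, and $K_{\Delta+1}$ is the only connected graph attaining it. More strongly, there is an absolute constant $c>0$ such that $\iarb(G)\le(1-c)\binom{\Delta+1}{2}+c\binom{\omega}{2}$, where $\omega$ is the clique number of $G$.

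In addition, we prove the fractional version of the bound $\binom{\Delta+1}{2}$ for every $\Delta$.
\end{abstract}

\section{Introduction}

The \emph{arboricity} $\arb(G)$ measures how many forests are needed to cover the edges of a graph $G$. Let $\cG_\Delta$ be the class of finite simple graphs of maximum degree at most $\Delta$, and for a graph parameter $p$ let $p(\cG_\Delta)$ be its maximum on this class. Nash-Williams' Theorem~\cite{NW} gives $\arb(\cG_\Delta)=\lceil(\Delta+1)/2\rceil=\arb(K_{\Delta+1})$.

We study the same extremal problem for induced forests. The \emph{induced arboricity} $\iarb(G)$ is the least number of induced forests of $G$ that together contain all edges of $G$. It was investigated by Axenovich, Gon\c{c}alves, Rollin, and Ueckerdt~\cite{AGRU} and by Axenovich, D\"orr, Rollin, and Ueckerdt~\cite{ADRU}. The latter paper places it in the chain
\begin{equation}\label{eq:chain}
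 \arb(G)\le\wiarb(G)\le\iarb(G)\le\isarb(G)\le\chi'_s(G).
\end{equation}
Here the weak induced arboricity $\wiarb$, the induced star arboricity $\isarb$, and the strong chromatic index $\chi'_s$ refer to covers by forests with induced components, by induced star-forests, and by induced matchings, respectively.

Vizing's Theorem and the graph $K_{\Delta+1}$ show that $\Delta\le\wiarb(\cG_\Delta)\le\Delta+1$. The last three parameters in~\eqref{eq:chain} are quadratic in $\Delta$, since an induced forest of $K_{\Delta+1}$ has at most one edge. The value of $\chi'_s(\cG_\Delta)$ is the subject of a 1985 conjecture of Erd\H{o}s and Ne\v{s}et\v{r}il, which was very recently confirmed for large $\Delta$.

\begin{theorem}[Cheng and Wang~\cite{CW}]\label{thm:EN}
For $\Delta\ge1275$ we have $\chi'_s(\cG_\Delta)=\Delta^2+\lfloor\Delta/2\rfloor^2$.
\end{theorem}

The best bound on $\iarb(\cG_\Delta)$ for large $\Delta$ that we know of comes from a result of Baste and Rautenbach~\cite{BR}. They partition the edges of any $G\in\cG_\Delta$ into at most $\Delta^2$ matchings whose vertex sets induce forests. Hence
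\[
 \binom{\Delta+1}{2}\le\iarb(\cG_\Delta)\le\Delta^2 .
\]
Their result is tight for $K_{\Delta,\Delta}$. Another tool is the inequality $\iarb(G)\le\binom{\chiacyc(G)}{2}$ from~\cite{AGRU}, where $\chiacyc$ is the acyclic chromatic number. For $\Delta\le4$ we have $\chiacyc(\cG_\Delta)=\Delta+1$~\cite{Bur,Gru}, so there the lower bound is the truth. For large $\Delta$ this inequality does not even give a quadratic bound, because $\chiacyc(\cG_\Delta)=\Delta^{4/3-o(1)}$~\cite{AMR}.

Our main result shows that the complete graph is nevertheless extremal. It has the form of Reed's bound $\chi\le(1-c)(\Delta+1)+c\,\omega$ on the chromatic number~\cite{Reed}, where $\omega$ denotes the clique number.

\begin{theorem}\label{thm:main}
There are constants $c>0$ and $\Delta_0$ such that for every $\Delta\ge\Delta_0$ and every $G\in\cG_\Delta$ we have
\[
 \iarb(G)\le(1-c)\binom{\Delta+1}{2}+c\binom{\omega(G)}{2}.
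\]
\end{theorem}

\begin{corollary}\label{cor:main}
For $\Delta\ge\Delta_0$ we have $\iarb(\cG_\Delta)=\binom{\Delta+1}{2}$. A graph in $\cG_\Delta$ attains this value if and only if one of its components is $K_{\Delta+1}$.
\end{corollary}

Since $\iarb(G)\ge\binom{\omega(G)}{2}$, Theorem~\ref{thm:main} is best possible up to the value of $c$. Its proof starts from a fractional statement, which needs no assumption on $\Delta$ and is again tight for $K_{\Delta+1}$.

\begin{theorem}\label{thm:fractional}
For every $\Delta\ge1$ and every $G\in\cG_\Delta$ there is a random induced forest of $G$ that contains each edge with probability at least $1/\binom{\Delta+1}{2}$.
\end{theorem}

Next we round this fractional cover. For an edge $uv$ of a $D$-regular graph, define its \emph{gap} as
\[
 g(uv)=|N(u)\setminus N[v]|=D-1-|N(u)\cap N(v)|,
\]
where $N(v)$ and $N[v]$ are the open and the closed neighborhood of $v$. In $K_{D+1}$ all gaps are zero, and $(1-\eta)D^2/2$ induced forests leave at least about an $\eta$-fraction of the edges uncovered. We match this in every regular graph, and do much better on edges of large gap.

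\begin{theorem}\label{thm:rounding}
For all $0<\gamma<\eta<1$ there are $R$ and $D_0$ such that every $D$-regular graph $H$ with $D\ge D_0$ has a random list of at most $(1-\eta+\gamma)D^2/2$ induced forests with the following properties.
\begin{enumerate}[label=(\roman*)]
 \item Each edge $e$ is uncovered with probability at most $\eta^{1+g(e)/(200D)}+\gamma$.\label{r:cover}
 \item For any two distinct vertices, the expected number of forests containing both is at most $7$.\label{r:pairs}
 \item The list is a function of independent random variables attached to the vertices and edges of $H$. The variables within distance $R$ of a vertex $v$ determine which forests contain $v$.\label{r:local}
\end{enumerate}
\end{theorem}

We build on several known ideas. The forest in Theorem~\ref{thm:fractional} refines the random-order proof of the bound of Alon, Kahn, and Seymour~\cite{AKS} on the order of induced forests. Random vertex orders were applied to the strong chromatic index by Wang~\cite{Wang}, who also uses a finite plane to pass to induced subgraphs. Theorem~\ref{thm:rounding} is proved by a version of R\"odl's nibble~\cite{Rodl}. Treating near-cliques separately goes back to Reed~\cite{Reed}, see also~\cite{MR}, and the proof of Theorem~\ref{thm:EN} likewise handles nearly extremal parts with Hall's Theorem. We do not use Theorem~\ref{thm:EN}.

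Our constant $c$ is very small and we do not compute $\Delta_0$. We leave open whether $\iarb(\cG_\Delta)=\binom{\Delta+1}{2}$ for all $\Delta$, and whether the same holds for $\isarb$. The results do not affect the bounds for planar graphs in~\cite{ADRU}.

Section~\ref{sec:prelim} contains some tools and the main construction. Theorems~\ref{thm:fractional}, \ref{thm:rounding}, and~\ref{thm:main} are proved in Sections~\ref{sec:fractional}, \ref{sec:rounding}, and~\ref{sec:main}, respectively.

\section{Preliminary results}\label{sec:prelim}

We identify an induced forest with its vertex set.

\subsubsection*{Regular supergraphs}

Let $G\in\cG_\Delta$ have at least one edge. Take two copies of $G$, join the two copies of each vertex of degree less than $\Delta$, and repeat until the graph is $\Delta$-regular. Call the result $G^*$. The joining edges lie in no triangle. So $G$ is an induced subgraph of $G^*$, we have $\omega(G^*)=\omega(G)$, and the ends of an edge of $G$ have no new common neighbors. The natural projection from $G^*$ to $G$ does not increase distances. Induced forests of $G^*$ restrict to induced forests of $G$.

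\subsubsection*{Covering few edges}

\begin{lemma}\label{lem:matchings}
Let $G$ be $\Delta$-regular, let $d\le\Delta$, and let $E'\subseteq E(G)$ contain at most $d$ edges at each vertex. Then $E'$ can be partitioned into at most $2\Delta d$ induced matchings of $G$. If $g(e)\le\beta\Delta$ for all $e\in E'$, then $(\frac12+2\beta)\Delta d+2\Delta$ induced matchings suffice.
\end{lemma}

\begin{proof}
Two edges \emph{conflict} if an end of one is equal or adjacent to an end of the other. Each edge of $E'$ conflicts with at most $2\Delta d-1$ others, so greedy coloring gives the first statement.

For the second, orient $E'$ with out-degrees at most $(d+1)/2$, and let $t_e$ and $h_e$ be the tail and the head of $e$. For each $e$ there are at most $(\Delta+1)(d+1)/2-1$ other edges $f$ with $t_f\in N[t_e]$. Say that $e$ \emph{points to} $f$ if $f$ has an end in $N[h_e]\setminus N[t_e]$. Each edge points to at most $\beta\Delta d$ edges. Suppose that $e$ and $f$ conflict, $t_f\notin N[t_e]$, and $e$ does not point to $f$. Then $h_f\in N[t_e]$, so $t_e\in N[h_f]\setminus N[t_f]$ and $f$ points to $e$. Hence in every nonempty subset of $E'$ the average number of conflicts per edge is at most $(\Delta+1)(d+1)/2-1+2\beta\Delta d$. Now color greedily along a degeneracy ordering.
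\end{proof}

\subsubsection*{Probabilistic tools}

Let $X$ be a sum of independent random variables with values in $[0,M]$, and let $0<s\le1$. Then $\E\exp(sX/M)\le\exp((s+s^2)\E X/M)$, and Markov's inequality gives the Chernoff bound
\begin{equation}\label{eq:chernoff}
 \Pr\bigl(X>(1+s)\E X+M\log^2\Delta\bigr)\le\exp(-s\log^2\Delta).
\end{equation}
We use the Lov\'asz Local Lemma (see~\cite{MR}) in the following form. Suppose that independent random variables are attached to the vertices of $G\in\cG_\Delta$. Suppose further that each vertex carries $\Delta^{O(1)}$ events, each of probability $\exp(-\Omega(\log^2\Delta))$ and each determined by the variables within distance $O(1)$ of that vertex. If $\Delta$ is large, then with positive probability none of the events occurs.

\subsection{\boldmath Construction of the forest $F(\pi)$}

Let $\pi$ be a linear order of the vertices of a graph. Let $F(\pi)$ consist of all vertices $v$ such that
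\begin{itemize}
 \item $v$ has at most one earlier neighbor, or
 \item $v$ has exactly two earlier neighbors, and one of them has no neighbor earlier than $v$.
\end{itemize}
The last vertex $v$ of any cycle has two earlier neighbors on the cycle, and each of these has a neighbor on the cycle earlier than $v$. So $v\notin F(\pi)$, and thus $F(\pi)$ is an induced forest.

\section{Proof of Theorem~\ref{thm:fractional}}\label{sec:fractional}

The case $\Delta=1$ is trivial, and we may replace $G$ by $G^*$. So the theorem follows from the first part of the next lemma.

\begin{lemma}\label{lem:order}
Let $H$ be $D$-regular with $D\ge2$, and let $\pi$ be a uniformly random order of $V(H)$. For every edge $e$ and any distinct vertices $z,z'$ we have
\begin{enumerate}[label=(\roman*)]
 \item $\Pr(e\subseteq F(\pi))\ge1/\binom{D+1}{2}$,\label{o:exact}
 \item $D^2\Pr(e\subseteq F(\pi))\ge2+g(e)/(81D)-O(1/D)$,\label{o:gain}
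 \item $\Pr(z,z'\in F(\pi))\le12/D^2$.\label{o:pairs}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e=uv$, $g=g(e)$, $A=N(u)\setminus N[v]$, $B=N(v)\setminus N[u]$, and $W=N[u]\cup N[v]$. Then $|A|=|B|=g$, and $n=|W|=D+1+g\le2D$. Consider the following events.
\begin{enumerate}[label=$E_{\arabic*}$:]
 \item $W$ starts with $u$, and $N[v]\setminus\{u\}$ starts with $v$.
 \item $W$ starts with $w,u$ for some $w\in A$, and $N[v]\setminus\{u\}$ starts with $v$.
 \item $W$ starts with $u,y,v$ or with $y,u,v$ for some $y\in B$.
 \item $W\cup N(y)$ starts with $w,y,u,v$ for some $w\in A$ and $y\in(A\cup B)\setminus N[w]$.
\end{enumerate}
These events are pairwise disjoint, and each implies $u,v\in F(\pi)$. Indeed, in $E_1$ and $E_2$ both $u$ and $v$ have at most one earlier neighbor. In $E_3$ the earlier neighbors of $v$ are $u$ and $y$, and $u$ has no neighbor earlier than $v$. In $E_4$ the end of $e$ adjacent to $y$ has two earlier neighbors and is the first neighbor of $y$, while the other end has one earlier neighbor. In all four events $u$ precedes $v$, so by symmetry any lower bound on $\sum_i\Pr(E_i)$ in terms of $g$ and $D$ may be doubled. We have
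\begin{align*}
 \Pr(E_1\cup E_2\cup E_3)
 &=\frac1{nD}+\frac{g}{n(n-1)D}+\frac{2g}{n(n-1)(n-2)}\\
 &=\frac1{D(D+1)}+\frac g{nD}\left(\frac1{n-1}+\frac{2D}{(n-1)(n-2)}-\frac1{D+1}\right).
\end{align*}
The last bracket decreases with $n$ and equals $\frac1{D-1}-\frac1{D+1}>0$ for $n=2D$. This proves~\ref{o:exact}.

With $b=g/D$ the same formula gives
\[
 D^2\Pr(E_1\cup E_2\cup E_3)=1+\frac{b(1-b)(2+b)}{(1+b)^3}+O(1/D).
\]
The middle term is nonnegative, and it is at least $b/16$ if $b\le3/4$. Now let $b>3/4$. Each $w\in A$ has at most $D-1$ neighbors in $A\cup B$, so there are at least $g(2g-D)$ pairs $(w,y)$ as in $E_4$. Since $|W\cup N(y)|\le3D$, we get $D^2\Pr(E_4)\ge b(2b-1)/81\ge b/162$. This proves~\ref{o:gain}.

Finally, if $z$ precedes $z'$ and $z'\in F(\pi)$, then both are among the first four vertices of $N[z']\cup\{z\}$. With $z$ before $z'$, this has probability at most $6/(D(D+1))$. By symmetry~\ref{o:pairs} follows.
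\end{proof}

\section{Proof of Theorem~\ref{thm:rounding}}\label{sec:rounding}

Independent copies of $F(\pi)$ would cover many edges repeatedly. We therefore bias the order towards edges that are still needed, in such a way that the distribution of each single forest hardly changes.

We choose constants in the following order: a small $\sigma>0$ such that $\ell=\log(1/\eta)/\sigma$ is an integer, a large $T$, and a small $\theta>0$ such that $m=T/\theta$ is an integer. Asymptotic notation in this section refers to $D\to\infty$ with these constants fixed. It is uniform in $H$ and in the vertices and edges considered.

\subsubsection*{Labelings}

A \emph{labeling} $\lambda$ gives labels from $\{1,\dots,m\}$ to some of the vertices. Let $P_j(v)$ be the set of neighbors of $v$ with a label less than $j$. A vertex $v$ with label $j$ is \emph{admissible} if $|P_j(v)|\le1$, or if $|P_j(v)|=2$ and $P_j(y)=\emptyset$ for some $y\in P_j(v)$. It is \emph{tied} if another vertex with label $j$ is adjacent to $v$ or to a vertex of $P_j(v)$. Let $F(\lambda)$ be the set of admissible vertices that are not tied.

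Let $\pi$ be any order that lists the vertices by increasing label, with the unlabeled ones last. A labeled vertex that is not tied is admissible if and only if it lies in $F(\pi)$. In particular $F(\lambda)\subseteq F(\pi)$ is an induced forest.

An admissible vertex $v$ with label $j$ \emph{requests} the edges $uv$ with $u\in P_j(v)\cap F(\lambda)$. Other vertices request nothing. So $v$ requests at most two edges, and these are determined by the labels less than $j$. Every edge of $F(\lambda)$ is requested. A requested edge that is not in $F(\lambda)$ is said to \emph{fail}, and in that case the requesting vertex is tied.

In the \emph{ideal labeling}, each vertex independently receives each label with probability $\theta/D$. Let $x_e$ be $D^2$ times the probability that $e$ is requested in the ideal labeling. Clearly $x_e\le T^2$.

\begin{claim}\label{cl:ideal}
We have $x_e\ge2-\sigma+g(e)/(81D)$, and $e$ fails in the ideal labeling with probability at most $\sigma/D^2$.
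\end{claim}

\begin{proof}
Give the vertices independent uniform times in $[0,D]$, and let $\pi$ be the resulting order. Labeling a vertex of time $t\le T$ by $\lceil t/\theta\rceil$ gives the ideal labeling. If $e\subseteq F(\pi)$, then the later end of $e$ has at most one earlier neighbor outside $e$. Hence the probability that $e\subseteq F(\pi)$ and $e$ has an unlabeled end is at most
\[
 \frac2{D^2}\int_T^D t(1+t)\Bigl(1-\frac tD\Bigr)^{D-2}dt
 \le\frac2{D^2}\int_T^\infty t(1+t)\exp(-t/2)\,dt\le\frac{\sigma}{3D^2}.
\]
The ends of $e$ have the same label with probability $T\theta/D^2$. Given that they have different labels, each is tied with probability at most $(2+T)\theta$, by a union bound over the paths of length at most two starting there. So, for small $\theta$, the probability that both ends are labeled and one is tied is at most $\sigma/(3D^2)$. This bounds the probability of failure, and Lemma~\ref{lem:order}\,\ref{o:gain} gives the bound on $x_e$.
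\end{proof}

\subsubsection*{Biased labelings}

Let $U\subseteq E(H)$ and $\eta\le p\le1$. A \emph{$(U,p)$-run} produces a labeling as follows. First, each vertex independently receives each \emph{tentative} label with probability $\theta/(p^2D)$. Then we go through $j=1,\dots,m$. For a vertex $v$ with tentative label $j$, let $K_v$ be the set of edges that $v$ would request with label $j$, given the smaller labels that were kept. If $K_v\subseteq U$, then $v$ keeps its label with probability $p^{2-|K_v|}$, using an independent uniform variable attached to $v$. In all other cases $v$ stays unlabeled. Thus all requested edges lie in $U$.

Suppose that $U$ is \emph{$p$-random}, that is, it contains each edge independently with probability $p$. An edge can belong to $K_v$ only if $v$ is its end with the larger tentative label, so no edge is tested twice. Hence, given all tentative labels and all previous decisions, $v$ keeps its label with probability $p^{|K_v|}p^{2-|K_v|}=p^2$. In this case the run therefore produces exactly the ideal labeling.

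Call a random set $U$ \emph{$p$-typical} if, for every fixed $s$, its intersection with any set of $s$ edges is within $o(1)$ in total variation of that of a $p$-random set. Runs always use fresh random variables, independent of $U$. Let
\[
 h_e(U)=D^2\Pr(\text{a $(U,p)$-run requests }e\mid U).
\]
We have $h_e(U)\le T^2/p^4$, and $h_e(U)=0$ if $e\notin U$.

\begin{claim}\label{cl:run}
Let $U$ be $p$-typical. In a $(U,p)$-run, a given edge fails with probability at most $(\sigma+o(1))/D^2$, and two given vertices both lie in the forest with probability at most $(12+o(1))/D^2$. Moreover,
\begin{equation}\label{eq:variance}
 \E\Bigl(h_e(U)-\frac{x_e}{p}\mathbf 1_{e\in U}\Bigr)^2=o(1).
\end{equation}
\end{claim}

\begin{proof}
For a tentatively labeled vertex $v$, let $B(v)$ be the ball of radius $3m$ around $v$ in the subgraph induced by the tentatively labeled vertices. The set $K_v$ depends only on smaller labels within distance three of $v$ in this subgraph. By induction on the labels, the final label of $v$, its requests, and its membership in the forest are determined by the variables and the edges of $U$ inside $B(v)$.

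Consider one of the events that $uv$ is requested, that $uv$ fails, or that $u$ and $v$ both lie in the forest. It implies that $u$ and $v$ are tentatively labeled, which has probability $O(D^{-2})$. Conditioned on this, counting paths gives $\E|B(u)\cup B(v)|=O(1)$. So the two balls have more than $s$ vertices with conditional probability $O(1/s)$, and otherwise the event depends on at most $s^2$ edges, which are selected independently of $U$. As $s$ can be any constant, replacing $U$ by a $p$-random set changes the probability of the event by $o(D^{-2})$. Claim~\ref{cl:ideal} and Lemma~\ref{lem:order}\,\ref{o:pairs} now give the first two assertions. We also obtain $\E h_e(U)=x_e+o(1)$.

Next, $D^{-4}\E h_e(U)^2$ is the probability that $e$ is requested in each of two runs that share $U$ and are otherwise independent. This requires both ends of $e$ to be tentatively labeled in both runs, which has probability $O(D^{-4})$. Condition on this. As before, we may take $U$ to be $p$-random at the cost of a conditional error $o(1)$. Any vertex outside $e$ in the balls of the first run is tentatively labeled in the second run with probability $O(1/D)$. So with conditional probability $1-o(1)$ the balls of the two runs share no edge other than $e$. For such tentative labels, we may as well let the runs use two $p$-random sets that agree on $e$ and are otherwise independent. In that model both runs request $e$ with probability $p\,(x_e/(pD^2))^2$. Hence $\E h_e(U)^2=x_e^2/p+o(1)$, and expanding the square gives~\eqref{eq:variance}.
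\end{proof}

\subsubsection*{The list of forests}

Let $x=2-\sigma$, $p_i=\exp(-i\sigma)$, and $U_0=E(H)$. Claim~\ref{cl:ideal} gives $x_e/x\ge1+g(e)/(200D)$. In round $i=0,\dots,\ell-1$ we perform $\lfloor\sigma p_iD^2/x\rfloor$ independent $(U_i,p_i)$-runs and append their forests to the list. We obtain $U_{i+1}$ from $U_i$ by deleting each edge $e$ that was requested in this round, independently with probability
\[
 \frac{1-\exp(-\sigma)}{1-\exp(-\sigma x_e/x)}\le1 .
\]

We show by induction that $U_i$ is $p_i$-typical. This is clear for $i=0$. Suppose it holds for $i$, and let $S$ be a set of $O(1)$ edges. A run requests two edges of $S$ with probability $O(D^{-3})$, since three of their ends must be tentatively labeled. So, given the earlier rounds, the probability that no edge of $S$ is requested in round $i$ is
\[
 \exp\Bigl(-\frac{\sigma p_i}{x}\sum_{e\in S}h_e(U_i)\Bigr)+o(1).
\]
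By~\eqref{eq:variance}, with probability $1-o(1)$ this equals
\begin{equation}\label{eq:product}
 \prod_{e\in S\cap U_i}\exp(-\sigma x_e/x)+o(1).
\end{equation}
Apply this to all subsets of $S$ and use inclusion--exclusion. Up to an error $o(1)$, the edges $e\in S\cap U_i$ are requested independently with probabilities $1-\exp(-\sigma x_e/x)$, and thus remain in $U_{i+1}$ independently with probability $\exp(-\sigma)$. Hence $U_{i+1}$ is $p_{i+1}$-typical.

If $\sigma$ is small enough, the length of the list is at most
\[
 \frac{\sigma(1-\eta)D^2}{(1-\exp(-\sigma))(2-\sigma)}\le(1-\eta+\gamma)\frac{D^2}2\le\frac{D^2}2 .
\]
An edge $e$ that is not requested before round $i$ lies in $U_i$. So by~\eqref{eq:product} it is never requested with probability $\exp(-\ell\sigma x_e/x)+o(1)=\eta^{x_e/x}+o(1)$. By Claim~\ref{cl:run}, it fails in some run with probability at most $\sigma/2+o(1)$. With $\sigma\le\gamma$ this proves~\ref{r:cover}. Claim~\ref{cl:run} also gives~\ref{r:pairs}. Finally, there are $\ell$ rounds, and each decision in a round depends only on the new variables and the edges of $U_i$ within distance $3m+1$. This gives~\ref{r:local} and concludes the proof of Theorem~\ref{thm:rounding}.\qed

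\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let
\[
 \delta=10^{-8},\quad\zeta=\delta^2,\quad\eps=\zeta^4,\quad\beta=\frac{\eps}{10},\quad
 \eta=\Bigl(\frac{\eps}{40}\Bigr)^{400/\beta},\quad\gamma=\frac{\eps\eta}{100},\quad c=\frac{\eps\eta}{10},
\]
and let $\Delta$ be sufficiently large. The induced arboricity of a graph is the maximum over its components. A copy of $K_{\Delta+1}$ in $G$ is a component and satisfies the theorem. So, after passing to $G^*$, we may assume that $G$ is $\Delta$-regular and that $\omega=\omega(G)$ satisfies $2\le\omega\le\Delta$. Since $\binom{\Delta+1}2-\binom\omega2\le\Delta(\Delta+1-\omega)$, it suffices to cover $E(G)$ with
\[
 k=\binom{\Delta+1}{2}-\lceil c\Delta(\Delta+1-\omega)\rceil\ge\Bigl(1-\frac{\eps\eta}5\Bigr)\frac{\Delta^2}2
\]
induced forests. We first cover everything except for a few edges inside near-cliques. Then we insert the remaining edges into the forests we already have.

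\subsubsection*{Dense sets}

An edge $e$ is \emph{close} if $g(e)\le\beta\Delta$, and \emph{far} otherwise. For a vertex set $Q$, an edge is an \emph{inner edge} of $Q$ if it has both ends in $Q$, and an \emph{outer edge} of $Q$ if it has exactly one. Let $\partial(Q)$ be the number of outer edges.

\begin{claim}\label{cl:dense}
There is a family of disjoint vertex sets, called \emph{dense sets}, such that each vertex is incident with at most $(1-\eps)\Delta$ close edges that are not inner edges of a dense set. Each dense set $Q$ lies within distance two of a single vertex and has a subset $K$ such that
\begin{enumerate}[label=(\roman*)]
 \item $(1-\eps)\Delta\le|K|\le\Delta$, $|Q\setminus K|\le3\eps\Delta$, and $\partial(Q)\le3\eps\Delta^2$,
 \item each vertex of $K$ has at least $(1-2\eps)\Delta$ neighbors in $Q$,
 \item each vertex of $Q$ has at most $\zeta\Delta$ neighbors outside $Q$ and at most $2\zeta\Delta$ non-neighbors in $Q$,
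 \item each vertex outside $Q$ has at most $(1-\zeta+3\eps)\Delta$ neighbors in $Q$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $K(v)$ be the set of vertices joined to $v$ by close edges, and call $v$ a \emph{seed} if $|K(v)|>(1-\eps)\Delta$. Choose a maximal family of pairwise disjoint sets $K(v)$ with $v$ a seed. For each member $K$, let $Q$ consist of all vertices with at least $(1-\zeta)\Delta$ neighbors in $K$. These sets $Q$ are disjoint because $1-\zeta>1/2$.

For a close edge $uv$ we have $|N(v)\setminus N(u)|\le\beta\Delta+1$. So each vertex of $K$ has at least $(1-2\eps)\Delta$ neighbors in $K$. Thus $K\subseteq Q$ and $\partial(K)\le2\eps\Delta^2$. It follows that $|Q\setminus K|\le2\eps\Delta/(1-\zeta)\le3\eps\Delta$ and $\partial(Q)\le2\eps\Delta^2+3\eps\zeta\Delta^2\le3\eps\Delta^2$. This gives (i) and (ii), and (iii) and (iv) follow from the definition of $Q$.

For any seed $v'$, the set $K(v')$ contains a vertex $u$ of some member $K$. Each vertex of $K(v')\cup\{v'\}$ is reached from $u$ along at most two close edges, so it has at least $(1-2\eps-2\beta)\Delta-2\ge(1-\zeta)\Delta$ neighbors in $K$. Hence all close edges at a seed are inner edges of a dense set.
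\end{proof}

When a dense set $Q$ is fixed, we write $\partial=\partial(Q)$ and give each vertex $z\notin Q$ the \emph{weight} $\rho(z)=|N(z)\cap Q|/\Delta$. Vertices of $Q$ have weight zero, and $\rho(X)$ denotes the total weight of a set $X$. Then $\rho(V(G))=\partial/\Delta$, and at most $\rho(X)\Delta$ vertices of $Q$ have a neighbor in $X\setminus Q$. A set $X$ is \emph{crowded} for $Q$ if it still has weight more than $\zeta/10$ after one vertex of maximum weight is removed.

\subsubsection*{The initial forests}

\begin{claim}\label{cl:initial}
There is a list of at most $(1-\eta+2\gamma)\Delta^2/2$ induced forests of $G$ with the following properties.
\begin{enumerate}[label=(\roman*)]
 \item At each vertex at most $2\eta\Delta$ edges are uncovered. At most $(\eps\eta/40+3\gamma)\Delta$ of them are far, and at most $((1-\eps)\eta+3\gamma)\Delta$ of them are close and not inner edges of a dense set.\label{i:degree}
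 \item For each dense set, at most $\partial/1000+\sqrt\Delta$ of the forests are crowded.\label{i:crowded}
\end{enumerate}
\end{claim}

\begin{proof}
Take a prime $q$ with $\Delta^{0.9}\le q\le2\Delta^{0.9}$ and let $D=\lceil(1+\gamma/10)\Delta/q\rceil$. Map the vertices of $G$ independently and uniformly to the points of the affine plane of order $q$. For a line $L$, let $V_L$ be the set of vertices mapped to $L$. It contains each vertex independently with probability $1/q$. By~\eqref{eq:chernoff} and the Local Lemma, we can fix the map so that for every line $L$
\begin{itemize}
 \item each vertex has at most $D$ neighbors in $V_L$,
 \item the ends of each far edge have at most $(1-\beta/2)D-1$ common neighbors in $V_L$,
 \item $\rho(V_L)\le2\partial/(q\Delta)+\log^2\Delta$ for each dense set.
\end{itemize}

Independently for each line $L$ such that $G[V_L]$ has an edge, apply Theorem~\ref{thm:rounding} to the $D$-regular graph $G[V_L]^*$ and restrict the forests to $V_L$. In total we get at most $(q^2+q)(1-\eta+\gamma)D^2/2\le(1-\eta+2\gamma)\Delta^2/2$ induced forests of $G$.

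At each vertex $v$, at most $D=o(\Delta)$ edges have both ends mapped to the same point. Any other edge lies in exactly one graph $G[V_L]$ and is uncovered with probability at most $\eta+\gamma$. If it is far, its gap in $G[V_L]^*$ is at least $\beta D/2$, and the probability is at most $\eta^{1+\beta/400}+\gamma=\eps\eta/40+\gamma$. The lines contribute independently to the uncovered edges at $v$, and each contributes at most $D$. By~\eqref{eq:chernoff} with $s=\gamma$ and Claim~\ref{cl:dense}, property~\ref{i:degree} fails at $v$ with probability $\exp(-\Omega(\log^2\Delta))$.

Now fix a dense set. For a crowded forest $F$, the sum of $\rho(z)\rho(z')$ over the ordered pairs of distinct vertices of $F$ is $\sum_{z\in F}\rho(z)(\rho(F)-\rho(z))\ge\zeta^2/100$. Moreover,
\[
 \sum_L\rho(V_L)^2\le\frac{(q+1)\partial}{\Delta}\Bigl(\frac{2\partial}{q\Delta}+\log^2\Delta\Bigr)\le10\eps\partial .
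\]
By Theorem~\ref{thm:rounding}\,\ref{r:pairs}, the expected number of crowded forests is therefore at most $700\zeta^{-2}\cdot10\eps\partial\le\partial/2000$. Each line contributes at most $D^2$ forests, and $D^2\log^2\Delta\le\sqrt\Delta$. By~\eqref{eq:chernoff} with $s=1$, property~\ref{i:crowded} fails for this set with probability at most $\exp(-\log^2\Delta)$.

Attach the variables used for $G[V_L]^*$ to vertices of $G$ by means of the projection. By Theorem~\ref{thm:rounding}\,\ref{r:local}, each failure event is determined within bounded distance of one vertex. A second application of the Local Lemma proves the claim.
\end{proof}

Apply Lemma~\ref{lem:matchings} to the uncovered edges that are not inner edges of a dense set, separately for the far and the close ones. Together with these induced matchings, the number of forests is at most
\begin{multline*}
 \Bigl(1-\eta+2\gamma+\frac{\eps\eta}{10}+12\gamma+(1+4\beta)\bigl((1-\eps)\eta+3\gamma\bigr)\Bigr)\frac{\Delta^2}2+2\Delta\\
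 \le\Bigl(1-\frac{\eps\eta}2+18\gamma\Bigr)\frac{\Delta^2}2\le k .
\end{multline*}
Add empty forests to get exactly $k$. From now on we only modify these $k$ forests.

For each covered edge choose one forest containing it as its \emph{owner}. To \emph{trim} a forest is to delete each vertex that is not incident with an edge it owns. We trim all forests now and after every later change. So each vertex lies in at most $\Delta$ forests. Only inner edges of dense sets will ever lack an owner.

Every placement of a vertex into a forest after Claim~\ref{cl:initial} is called a \emph{late insertion}. The matchings account for at most $2\eta\Delta$ late insertions of each vertex. Fix a dense set $Q$. Let $\late(F)$ be the total weight of all late insertions into $F$ so far. From now on, \emph{crowded} refers only to the forests that were crowded in Claim~\ref{cl:initial}. Call a vertex $z$ \emph{heavy} if $\rho(z)>0.999$. The following facts hold at all times.
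\begin{enumerate}[label=(F\arabic*)]
 \item If $F$ is not crowded, then $\rho(F)\le\max_{z\in F}\rho(z)+\zeta/10+\late(F)$, where the maximum is zero for $F=\emptyset$.\label{f:weight}
 \item If each vertex has at most $\tau\Delta$ late insertions, then $\sum_F\late(F)\le\tau\partial$.\label{f:late}
 \item At most $\partial/999$ forests contain a heavy vertex $z$ without owning an edge from $z$ to $Q$.\label{f:heavy}
\end{enumerate}
The first two follow from the definitions. The third holds because a heavy vertex $z$ has only $(1-\rho(z))\Delta\le\rho(z)\Delta/999$ edges that do not go to $Q$.

\subsubsection*{Idle forests}

A forest is \emph{idle} for $Q$ if it meets $Q$ but owns no inner edge of $Q$. Such a forest owns an outer edge at each of its vertices in $Q$, so there are at most $\partial$ idle forests. A \emph{marking} for $Q$ selects one owned inner edge from each forest that owns both an inner and an outer edge of $Q$. If we take unmarked inner edges away from their owners and trim, then no forest becomes idle, and only vertices of $Q$ are deleted.

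\begin{claim}\label{cl:idle}
We can modify the forests so that each dense set has at most $0.95\partial+\sqrt\Delta$ idle forests, the set of edges with an owner does not shrink, and each vertex has at most $2\zeta^2\Delta$ late insertions.
\end{claim}

\begin{proof}
We describe a move that applies whenever a dense set $Q$ has more than $0.95\partial+\sqrt\Delta$ idle forests. It inserts one vertex of $Q$ into a forest, lowers the number of idle forests for $Q$, and does not change this number for any other dense set. So there are at most $\partial$ moves at $Q$. A vertex that has been inserted by at least $\zeta^2\Delta$ moves is \emph{exhausted} and will not be inserted again. This keeps the number of late insertions of each vertex below $2\zeta^2\Delta$. At most $\partial/(\zeta^2\Delta)\le3\zeta^2\Delta$ vertices of $Q$ are ever exhausted.

Fix a marking for $Q$. Since the idle forests own more than $0.95\partial$ outer edges, at most $0.05\partial$ edges are marked. Among the idle forests,
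\begin{itemize}
 \item at most $0.05\partial$ own two or more outer edges,
 \item at most $0.4\partial$ contain a vertex incident with at least $\zeta\Delta/4$ marked edges, as there are at most $0.4\partial/(\zeta\Delta)$ such vertices and each has at most $\zeta\Delta$ outer edges,
 \item at most $\partial/1000+\sqrt\Delta$ are crowded,
 \item at most $20\zeta\partial$ satisfy $\late(F)>\zeta/10$, by~\ref{f:late},
 \item at most $\partial/999$ are counted in~\ref{f:heavy},
 \item at most $6\eps\partial$ own an edge between $Q\setminus K$ and a heavy vertex, as $|Q\setminus K|\le3\eps\Delta$ and there are at most $2\partial/\Delta$ heavy vertices.
\end{itemize}
These bounds sum to at most $\partial/2+\sqrt\Delta$, so some idle forest $F$ is of none of these types. It owns exactly one outer edge, and so it has exactly one vertex $x$ in $Q$.

At least $|N(x)\cap Q|-\rho(F)\Delta$ vertices $y\in Q$ have $x$ as their only neighbor in $F$. If $F$ has no heavy vertex, then by~\ref{f:weight} this number is at least $(1-\zeta-0.999-\zeta/5)\Delta$. If $F$ has a heavy vertex $z$, then $F$ owns $xz$, and hence $x\in K$. By~\ref{f:weight} and Claim~\ref{cl:dense}, the number is then at least
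\[
 (1-2\eps)\Delta-(1-\zeta+3\eps+\zeta/5)\Delta .
\]
In both cases there are at least $\zeta\Delta/2$ such vertices $y$. So we can choose one that is not exhausted and for which $xy$ is unmarked. Insert $y$ into $F$, which remains an induced forest. Make $F$ the owner of $xy$, and trim the previous owner if there is one. Now $F$ is no longer idle, and no forest has become idle.
\end{proof}

\subsubsection*{Pieces}

We prepare each dense set $Q$ as follows. Fix a marking, which has at most $\partial$ edges. Partition $Q$ into $1/\delta$ \emph{classes} of size at most $2\delta\Delta$. Take a maximal family of disjoint pairs of non-adjacent vertices of $Q$, and let $\mu$ be its size.

Select $\min\{\mu,\lfloor\Delta/4\rfloor\}\ge\mu/3$ of the pairs. Drop those containing a vertex incident with more than $\Delta/100$ marked edges, of which there are at most $200\partial/\Delta$. For each remaining pair $\{y,y'\}$ in turn, choose $\lceil\delta\Delta\rceil$ common neighbors $x\in Q$ such that
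\begin{itemize}
 \item $x$ is in no selected pair and not in the class of $y$ or of $y'$,
 \item $xy$ and $xy'$ are unmarked,
 \item $x$ has been chosen fewer than $\lceil\delta\Delta\rceil$ times before.
\end{itemize}
This is possible, since $y$ and $y'$ have at least $(1-\eps-4\zeta)\Delta-2$ common neighbors in $Q$, and the three conditions exclude at most $\Delta/2+4\delta\Delta$, $\Delta/50$, and $\Delta/4$ vertices, respectively. The resulting induced paths $yxy'$ are edge-disjoint, and their number $P$ satisfies
\begin{equation}\label{eq:paths}
 P\ge\delta\Delta\mu/3-200\delta\partial .
\end{equation}

Take the edges of these paths, and all unmarked edges with both ends in the same class, away from their owners, and trim. No forest becomes idle. The \emph{pieces} of $Q$ are the $P$ paths and all other inner edges of $Q$ without an owner. Each vertex lies in at most $2\eta\Delta+2\delta\Delta+\lceil\delta\Delta\rceil\le4\delta\Delta$ pieces. A forest is \emph{free} for $Q$ if it is disjoint from $Q$.

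\begin{claim}\label{cl:surplus}
For each dense set $Q$, the number of free forests exceeds the number of pieces by at least $\partial/100+\sqrt\Delta$.
\end{claim}

\begin{proof}
Let $Q$ have $n$ vertices, $m$ inner edges, and $\overline m$ non-adjacent pairs. Every non-adjacent pair meets one of the $\mu$ pairs of our family, so $\overline m\le4\zeta\Delta\mu$ and $\omega\ge n-2\mu$. From $2m=n\Delta-\partial=n(n-1)-2\overline m$ we get $\Delta+1-n=(\partial-2\overline m)/n$. Since $(1-\eps)\Delta\le n\le(1+3\eps)\Delta$, it follows that
\begin{gather}
 \binom{\Delta+1}2-m=\frac\partial2+\frac\Delta n\Bigl(\frac\partial2-\overline m\Bigr)\ge0.999\partial-8\zeta\Delta\mu,\label{eq:slack}\\
 \Delta\le\Delta(\Delta+1-\omega)\le\Delta(\Delta+1-n+2\mu)\le2(\partial+\Delta\mu).\label{eq:omega}
\end{gather}
Let $m'$ inner edges of $Q$ have an owner. Then there are $m-m'-P$ pieces. A forest that is not free is idle or owns an inner edge, so there are at least $k-m'-0.95\partial-\sqrt\Delta$ free forests. By~\eqref{eq:paths}--\eqref{eq:omega}, the difference is at least
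\begin{align*}
 k-m+P-0.95\partial-\sqrt\Delta
 &\ge(0.049-200\delta-2c)\partial+\Bigl(\frac\delta3-8\zeta-2c\Bigr)\Delta\mu-\sqrt\Delta-1\\
 &\ge\frac\partial{100}+\frac\delta4(\partial+\Delta\mu)-\sqrt\Delta-1 .
\end{align*}
The claim follows because $\partial+\Delta\mu\ge\Delta/2$ by~\eqref{eq:omega}.
\end{proof}

\subsubsection*{Inserting the pieces}

A piece of $Q$ \emph{fits} a free forest $F$ if none of its vertices has a neighbor in $F$. We treat the dense sets one after another. For each, we insert its pieces into distinct free forests that they fit, and these forests become the owners of the new edges. All forests remain induced forests, and the pieces and free forests of the other dense sets do not change. Throughout, each vertex has at most $2\zeta^2\Delta+4\delta\Delta\le5\delta\Delta$ late insertions. It remains to find such an assignment when it is the turn of $Q$.

Discard the free forests that are crowded, contain a heavy vertex, or satisfy $\late(F)>10^{-4}$. By Claim~\ref{cl:initial}, \ref{f:heavy}, and~\ref{f:late}, there are at most
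\[
 \frac\partial{1000}+\sqrt\Delta+\frac\partial{999}+5\cdot10^4\,\delta\partial\le\frac\partial{100}+\sqrt\Delta
\]
of them. By Claim~\ref{cl:surplus}, the number $f$ of remaining free forests is at least the number of pieces. Let $t=3\zeta\Delta^2$.

A piece has at most $3\zeta\Delta$ neighbors outside $Q$, and each of them lies in at most $\Delta$ forests. So each piece fits all but at most $t$ of the remaining forests.

Conversely, a remaining forest $F$ has $\rho(F)\le0.9992$ by~\ref{f:weight}. So there is a set $Z\subseteq Q$ of $\lceil\Delta/2000\rceil$ vertices with no neighbor in $F$. By convexity, at least $(\delta|Z|^2-|Z|)/2\ge12\zeta\Delta^2$ pairs from $Z$ lie within a class. At most $2\zeta\Delta^2$ of these pairs are non-adjacent, and at most $3\eps\Delta^2$ are marked edges. All others are pieces. So at least $t$ pieces fit $F$.

Now let $X$ be a nonempty set of pieces. If $|X|\le f-t$, then a single piece of $X$ already fits at least $|X|$ remaining forests. If $|X|>f-t$, then fewer than $t$ pieces lie outside $X$, so each of the $f\ge|X|$ remaining forests is fitted by a piece of $X$. By Hall's Theorem the required assignment exists.

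Once all dense sets have been treated, every edge of $G$ has an owner. Hence $\iarb(G)\le k$, which concludes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
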